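\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notations}[theorem]{Notations}

\def\HH{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\oo{{\bf o}}

\begin{document}
\centerline{\Large On exotic Schottky groups: a proof by connectedness}
\vspace{2mm}
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

{\small {\bf Abstract.} We give a short proof of a theorem of M.~Peign\'e: in pinched negative curvature, a geometrically finite Schottky group can be divergent without having a parabolic gap, and its Patterson--Sullivan measure can then be finite or infinite. The metrics are explicit conformal multiples of the hyperbolic one. The spectral theory of transfer operators is replaced by the triangle inequality and the connectedness of an interval.}

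\section{Introduction}

Let $(X,d)$ be a Hadamard manifold of pinched negative curvature, with an origin $\oo$, and let $\Gamma$ be a discrete torsion free group of isometries of $X$. The {\it critical exponent} $\delta_\Gamma$ is the abscissa of convergence of the Poincar\'e series
$${\bf P}_\Gamma(s)=\sum_{\gamma\in\Gamma}e^{-sd(\oo,\gamma\oo)},$$
and $\Gamma$ is called {\it divergent} or {\it convergent} according to whether ${\bf P}_\Gamma(\delta_\Gamma)$ is infinite or finite. A non elementary group is {\it geometrically finite} if each of its limit points is conical or bounded parabolic; by \cite{Bow}, it is equivalent to require that the $1$-neighbourhood of the convex core of $X/\Gamma$ have finite volume. Such a group satisfies the {\it parabolic gap condition} (PGC) if $\delta_\cP<\delta_\Gamma$ for all its parabolic subgroups $\cP$.

Dal'bo, Otal and Peign\'e \cite{DOP} showed that PGC implies divergence, and they built convergent geometrically finite groups. They also determined when the Patterson--Sullivan measure $m_\Gamma$ on $T^1(X/\Gamma)$ is finite.

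\begin{fact}[{\cite[Th\'eor\`eme B]{DOP}}]\label{criterion}
Let $\Gamma$ be geometrically finite and divergent. Then $m_\Gamma$ is finite if and only if
$\sum_{\gamma\in\cP}d(\oo,\gamma\oo)\,e^{-\delta_\Gamma d(\oo,\gamma\oo)}<+\infty$
for every parabolic subgroup $\cP$ of $\Gamma$.
\end{fact}

This criterion does not say whether a divergent group can fail PGC. Peign\'e \cite[Theorem 1.1]{P1} proved that it can, with $m_\Gamma$ finite or infinite. We prove his theorem in the following form.

\begin{theorem}\label{main}
Let $N\geq2$, $\epsilon\in\,]0,1[$ and $\alpha>1$. There are a Hadamard manifold $X$ of dimension $N$, with sectional curvature in $[-1-\epsilon,-1+\epsilon]$, and a geometrically finite Schottky group $\Gamma=\langle p,h\rangle$ of orientation preserving isometries of $X$, with $p$ parabolic and $h$ hyperbolic, such that
\begin{itemize}
\item $\Gamma$ is divergent and $\delta_\Gamma=\delta_{\langle p\rangle}=1/2$, so that PGC fails;
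\item $m_\Gamma$ is infinite if $\alpha\leq2$ and finite if $\alpha>2$.
\end{itemize}
\end{theorem}

The strategy of \cite{P1}, which we keep, is to deform a convergent example into one satisfying PGC and to stop at the transition. In \cite{P1} the transition is studied through Ruelle operators on a space of H\"older functions. This requires the regularity of Busemann functions with respect to the metric, the quasi-compactness of the operators, a positive eigenfunction, and the perturbation theory of an isolated eigenvalue. The construction is taken up in \cite{V} and \cite{PTV}, and extended to surfaces of finite area in \cite{DPPS}; we know of no earlier proof which avoids these operators.

Here we only look at the part $S_k$ of ${\bf P}_\Gamma(1/2)$ which comes from the words made of $k$ blocks $p^nh^m$. It satisfies $S_kS_l\leq S_{k+l}\leq c\,S_kS_l$. The conditions ``some $S_k$ is less than $1/c$'' and ``some $S_k$ is greater than $1$'' are therefore incompatible, and each of them is open in the parameter of the deformation. For some parameter neither holds, so $1/c\leq S_k\leq1$ for all $k$. The lower bound gives ${\bf P}_\Gamma(1/2)=+\infty$ and the upper bound gives $\delta_\Gamma\leq1/2$. The geometry is also lighter: the single formula (\ref{metric}) replaces the interpolation and gluing of warped cusps.

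Several ingredients are borrowed. Making a cusp convergent by a logarithmic correction, and then the whole group by a long hyperbolic generator, is the idea of \cite{DOP}. Two-sided bounds for almost multiplicative sequences go back to Fekete's lemma, and are used for infinite iterated function systems by Mauldin and Urba\'nski \cite{MU}. Sub- and supermultiplicativity are applied to orbit counting in \cite{P2}, where they give a proof that PGC implies divergence. Apart from standard geometry, the only result we rely on is Fact \ref{criterion}. As in \cite{P1}, it serves only to decide the finiteness of $m_\Gamma$ once the group has been constructed.

Section 2 defines the group and the metrics, Section 3 contains two distance estimates, and Section 4 proves Theorem \ref{main}.

\begin{notations}
The numbers $N,\epsilon,\alpha$ are fixed, and $\Z^*=\Z\setminus\{0\}$. From now on $d$ is the distance of the hyperbolic metric $g_{hyp}=(dx^2+dy^2)/y^2$ on $\HH^N=\{z=(x,y): x\in\R^{N-1},\,y>0\}$, and $\oo=(0,1)$. We write $\Vert\cdot\Vert$ for the euclidean norm and $e_1$ for the first basis vector of $\R^{N-1}$.
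\end{notations}

\section{On a family of conformally hyperbolic Hadamard manifolds}

\subsection{A Schottky group in the real hyperbolic space}
The sets
$$U=\{\Vert z\Vert\geq2\}\cup\{\infty\}\qquad\text{and}\qquad V=\{\Vert z\Vert\leq1/2\}$$
are disjoint compact subsets of $\HH^N\cup\partial\HH^N$ which do not contain $\oo$. For $r\in\,]0,1/4[$, let $B^\pm\subset V$ be the half-balls of radius $r$ centered at $(\pm e_1/4,0)$. Let $p(x,y)=(x+4e_1,y)$, and let $h$ be the inversion in the sphere bounding $B^-$, followed by the reflection in $\{x_1=0\}$. Then $h$ is an orientation preserving hyperbolic isometry, and its translation length $\ell=d(B^-,B^+)$ tends to $+\infty$ as $r\to0$. The radius $r$ will be chosen in \S\ref{sums}.

Since $h^{\pm1}$ maps the complement of $B^\mp$ into $B^\pm$, we have the ping-pong inclusions
\begin{equation}\label{pingpong}
p^n(U^c)\subset U,\qquad h^n(V^c)\subset V\qquad(n\in\Z^*).
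\end{equation}
Thus a non empty reduced word in $p,h$ maps $(U\cup V)^c$, and in particular $\oo$, into $U$ if it begins with a power of $p$, and into $V$ otherwise. Hence the Schottky group $\Gamma=\langle p,h\rangle$ is free and discrete. It acts on the vertical half-plane above $\R e_1$ as a Fuchsian group, with fundamental polygon $\{|x_1|<2\}\setminus(B^-\cup B^+)$; the quotient has two funnels and one cusp. So the limit set consists of conical points and of the orbit of $\infty$, a bounded parabolic point with stabilizer $\cP=\langle p\rangle$ (see \cite{BM}).

The horoball $\cH=\{y\geq1\}$ is $\cP$-invariant and disjoint from $V$. By (\ref{pingpong}), any $\gamma\notin\cP$ maps it into some $p^nV\subset\{y\leq1/2\}$, with $n\in\Z$. Distinct images of $\cH$ are therefore at distance at least $\ln2$ from each other.

\subsection{The metrics $g_a$}\label{metrics}
Fix a smooth function $\chi:\R\to[0,+\infty[$ with $\chi(t)=0$ for $t\leq0$ and $\chi(t)=t$ for $t\geq1$. Define a smooth $\Gamma$-invariant function $\tau\geq0$ on $\HH^N$ by $\tau(\gamma z)=\chi(\ln y)$ for $z=(x,y)\in\cH$ and $\gamma\in\Gamma$, and by $\tau=0$ outside $\Gamma\cH$. For $a\geq\alpha$, set
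\begin{equation}\label{metric}
g_a=\Bigl(1+\frac{\alpha}{a+\tau}\Bigr)^2g_{hyp}.
\end{equation}
This metric is $\Gamma$-invariant. Comparing the conformal factors, we see that its distance $d_a$ satisfies
\begin{equation}\label{lip}
d\leq d_a\leq2d\qquad\text{and}\qquad d_b\leq d_a\leq\frac ba\,d_b\quad\text{for }b\geq a.
\end{equation}
In particular $g_a$ is complete.

\begin{lemma}\label{curv}
There is $a_0\geq\alpha$, independent of $r$, such that the sectional curvature of $g_a$ lies in $[-1-\epsilon,-1+\epsilon]$ for all $a\geq a_0$.
\end{lemma}

\begin{proof}
Write $g_a=e^{2u}g_{hyp}$, with $u=F(a+\tau)$ and $F(t)=\ln(1+\alpha/t)$. For $g_{hyp}$, the gradient and the Hessian of the Busemann function $\ln y$ have norm $1$, so those of $\tau$ are bounded in terms of $\chi$ alone. As $F,F',F''$ vanish at $+\infty$, it follows that $u$, $du$ and $\nabla^2u$ tend to $0$ as $a\to+\infty$, uniformly on $\HH^N$ and in $r$. By the formula for a conformal change \cite[1.159]{Be}, the curvature of $g_a$ on a plane with $g_{hyp}$-orthonormal basis $(v,w)$ is
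$$e^{-2u}\bigl(-1-\nabla^2u(v,v)-\nabla^2u(w,w)+du(v)^2+du(w)^2-|du|^2\bigr),$$
which tends uniformly to $-1$.
\end{proof}

From now on $a\geq a_0$, so that $X_a=(\HH^N,g_a)$ is a pinched Hadamard manifold. By (\ref{lip}), its geodesics are $2$-quasi-geodesics of $\HH^N$. The Morse lemma \cite[III.H.1.7 and III.H.3.9]{BH} then gives the following.

\begin{fact}\label{morse}
There is $R$, depending only on $N$, such that a geodesic segment of $X_a$ and the hyperbolic segment with the same endpoints are at Hausdorff distance at most $R$ for $d$. The identity $\HH^N\to X_a$ extends to a homeomorphism of the compactifications.
\end{fact}

This homeomorphism is $\Gamma$-equivariant and preserves conical and bounded parabolic points. Hence $\Gamma$ is a geometrically finite Schottky group of $X_a$ as well, with $p$ parabolic and $h$ hyperbolic, and its maximal parabolic subgroups are the conjugates of $\cP$.

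\section{On the distances in $X_a$ and the convergence of $\cP$}

We write $|\gamma|_a=d_a(\oo,\gamma\oo)$. A product $\gamma\gamma'$ of non trivial elements is called {\it alternating} if the reduced word $\gamma$ ends with a power of one generator and $\gamma'$ begins with a power of the other.

\begin{lemma}\label{dist}
There is $C>0$, independent of $a$ and $r$, such that
\begin{equation}\label{add}
|\gamma|_a+|\gamma'|_a-C\leq|\gamma\gamma'|_a\leq|\gamma|_a+|\gamma'|_a
\end{equation}
for every alternating product $\gamma\gamma'$, and, for every $n\in\Z^*$,
\begin{equation}\label{para}
\Bigl|\,|p^n|_a-2\ln|n|-2\alpha\ln\Bigl(1+\frac{\ln|n|}{a}\Bigr)\Bigr|\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Since $U$ and $V$ are disjoint and compact in $\HH^N\cup\partial\HH^N$, all hyperbolic segments from $U$ to $V$ pass within some fixed distance $R'$ of $\oo$. If $\gamma\gamma'$ is alternating, one of the points $\gamma^{-1}\oo$, $\gamma'\oo$ is in $U$ and the other is in $V$. The $g_a$-segment joining them has length $|\gamma\gamma'|_a$, and by Fact \ref{morse} it passes within $d_a$-distance $2(R+R')$ of $\oo$. The triangle inequality gives (\ref{add}) for any $C\geq4(R+R')$.

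For (\ref{para}), put $T=\ln|n|$ and
$$L(t)=\int_0^t\Bigl(1+\frac{\alpha}{a+\chi(\sigma)}\Bigr)d\sigma.$$
For $t\geq0$, this is the least $g_a$-length of a path from $\{y=1\}$ to $\{y=e^t\}$, attained by the vertical segments. The function $L$ is $2$-Lipschitz, and $|L(T)-T-\alpha\ln(1+T/a)|\leq1$ because $\chi(\sigma)=\sigma$ for $\sigma\geq1$. Going up from $\oo$ to the height $y=|n|$, then across, then down to $p^n\oo$, we get $|p^n|_a\leq2L(T)+8$. Conversely, the hyperbolic segment $[\oo,p^n\oo]$ is a circular arc which rises above $y=e^T$. By Fact \ref{morse} the $g_a$-segment rises above $y=e^{T-R}$, whence $|p^n|_a\geq2L(T-R)\geq2L(T)-4R$.
\end{proof}

Set $c=e^{C/2}$. By (\ref{para}), the exponent of $\cP$ on $X_a$ is $1/2$, and
\begin{equation}\label{Pi}
\frac{\Pi(a)}c\leq\sum_{n\in\Z^*}e^{-|p^n|_a/2}\leq c\,\Pi(a),\qquad\text{where }\ \Pi(a)=\sum_{n\in\Z^*}\frac1{|n|}\Bigl(1+\frac{\ln|n|}a\Bigr)^{-\alpha}.
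\end{equation}
The sum $\Pi(a)$ is finite since $\alpha>1$, and it tends to $+\infty$ with $a$ by monotone convergence.

\section{On the divergence of $\Gamma$ without parabolic gap}

\subsection{The sums $S_k(a)$}\label{sums}
For $k\geq1$, let
$$W_k=\{p^{n_1}h^{m_1}\cdots p^{n_k}h^{m_k}: n_i,m_i\in\Z^*\},\qquad S_k(a)=\sum_{\gamma\in W_k}e^{-|\gamma|_a/2}.$$
As $\Gamma$ is free, the $W_k$ are disjoint and multiplication is a bijection $W_k\times W_l\to W_{k+l}$. These products are alternating, so (\ref{add}) yields
\begin{equation}\label{mult}
S_k(a)S_l(a)\leq S_{k+l}(a)\leq c\,S_k(a)S_l(a).
\end{equation}
Since $|h|_a\leq2d(\oo,h\oo)$ and $|h^m|_a\geq|m|\ell$, we also get from (\ref{add}) and (\ref{Pi})
\begin{equation}\label{S1}
c^{-1}e^{-d(\oo,h\oo)}\,\Pi(a)\leq S_1(a)\leq c^2\,\Pi(a)\sum_{m\in\Z^*}e^{-|m|\ell/2}.
\end{equation}
The numbers $a_0$, $C$ and $\Pi(a_0)$ do not depend on $r$. {\bf We may therefore fix $r$ so small that $c\,S_1(a_0)<1$ and $\ell\geq2C+1$.} Applying (\ref{add}) $2k-1$ times, we then obtain
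\begin{equation}\label{linear}
|\gamma|_a\geq k\ell-(2k-1)C\geq k\qquad(\gamma\in W_k).
\end{equation}

\begin{proposition}\label{critical}
There exists $a_*>a_0$ such that $1/c\leq S_k(a_*)\leq1$ for all $k\geq1$.
\end{proposition}

\begin{proof}
Each $S_k(a)$ is finite, by (\ref{mult}) and (\ref{S1}). By (\ref{lip}), its terms are continuous and non decreasing in $a$. The series thus converges uniformly on bounded intervals, and $S_k$ is continuous. Consequently the sets
$$I^-=\bigcup_{k\geq1}\{a: c\,S_k(a)<1\}\qquad\text{and}\qquad I^+=\bigcup_{l\geq1}\{a: S_l(a)>1\}$$
are open in $[a_0,+\infty[$. The first contains $a_0$, and by (\ref{S1}) the second contains all large $a$. They are disjoint, because (\ref{mult}) implies
$$S_l(a)^k\leq S_{kl}(a)\leq\bigl(c\,S_k(a)\bigr)^l.$$
Since $[a_0,+\infty[$ is connected, some $a_*$ belongs to neither of them.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
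Take $X=X_a$ with $a=a_*$. The curvature bounds and the geometrical finiteness of $\Gamma$ were established in \S\ref{metrics}. For every $\gamma\in\Gamma$, one of $\gamma$, $p\gamma$, $\gamma h$, $p\gamma h$ lies in $\bigcup_kW_k$. Hence, for $s\geq0$,
\begin{equation}\label{compare}
Q(s)\leq{\bf P}_\Gamma(s)\leq4e^{s(|p|_a+|h|_a)}Q(s),\qquad\text{where }\ Q(s)=\sum_{k\geq1}\sum_{\gamma\in W_k}e^{-s|\gamma|_a}.
\end{equation}
By Proposition \ref{critical} and (\ref{linear}),
$$Q(1/2)=\sum_{k\geq1}S_k(a_*)=+\infty,\qquad Q(s)\leq\sum_{k\geq1}e^{-(s-1/2)k}S_k(a_*)<+\infty\quad\text{for }s>1/2.$$
So $\delta_\Gamma=1/2=\delta_\cP$ and $\Gamma$ is divergent.

Every parabolic subgroup of $\Gamma$ is conjugate to a subgroup of $\cP$. By Fact \ref{criterion}, the measure $m_\Gamma$ is thus finite if and only if $\sum_n|p^n|_a\,e^{-|p^n|_a/2}$ converges. By (\ref{para}), this series has the same nature as $\sum_{n\geq2}n^{-1}(\ln n)^{1-\alpha}$, which converges exactly when $\alpha>2$. \hfill$\Box$

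\subsection{Complement}
The proof is complete. We add that the uniqueness of the transition, which is shown in \cite[\S4.6]{P1} for the metrics used there, is also easy to obtain for the metrics (\ref{metric}).

\begin{proposition}
On $X_a$, the group $\Gamma$ is convergent with $\delta_\Gamma=1/2$ if $a_0\leq a<a_*$, and it satisfies PGC if $a>a_*$.
\end{proposition}

\begin{proof}
The shell $\Sigma=\{1/2<\Vert z\Vert<1\}$ has hyperbolic width $\ln2$, separates $U$ from $V$, and does not meet $U\cup V\cup\cH$. By (\ref{pingpong}), its images under $\Gamma$ are pairwise disjoint and $\tau$ vanishes on them. Let $\gamma=p^{n_1}h^{m_1}\cdots p^{n_k}h^{m_k}\in W_k$, and let $\gamma_j$ be its initial subword ending with $p^{n_j}$. Then $\gamma_j^{-1}\oo\in U$ and $\gamma_j^{-1}\gamma\oo\in V$, so the $g_a$-segment from $\oo$ to $\gamma\oo$ crosses the $k$ shells $\gamma_j\Sigma$. Measuring this segment with $g_b$, where $b>a$, we find
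$$|\gamma|_b\leq|\gamma|_a-k\eta,\qquad\eta=\alpha(1/a-1/b)\ln2>0,$$
and therefore $S_k(a)\leq e^{-k\eta/2}S_k(b)$.

If $a<a_*$, then $S_k(a)$ decays exponentially. Since (\ref{compare}) holds for every $a$, we get ${\bf P}_\Gamma(1/2)<+\infty$, while $\delta_\Gamma\geq\delta_\cP=1/2$. If $a>a_*$, then $S_k(a)>1$ for some $k$, so $\sum_{\gamma\in W_k}e^{-s|\gamma|_a}>1$ for some $s>1/2$. By the triangle inequality, the same is true of the sum over $W_{kl}$ for every $l\geq1$. Thus $\delta_\Gamma\geq s>\delta_\cP$.
\end{proof}

\begin{thebibliography}{DPPS}

\bibitem[BM]{BM} A. F. Beardon, B. Maskit, {\it Limit points of Kleinian groups and finite sided fundamental polyhedra}, Acta Math. 132 (1974), 1--12.

\bibitem[Be]{Be} A. L. Besse, {\it Einstein manifolds}, Springer, 1987.

\bibitem[Bow]{Bow} B. H. Bowditch, {\it Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995), 229--274.

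\bibitem[BH]{BH} M. R. Bridson, A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[DOP]{DOP} F. Dal'bo, J.-P. Otal, M. Peign\'e, {\it S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. 118 (2000), 109--124.

\bibitem[DPPS]{DPPS} F. Dal'bo, M. Peign\'e, J.-C. Picaud, A. Sambusetti, {\it Convergence and counting in infinite measure}, Ann. Inst. Fourier 67 (2017), 483--520.

\bibitem[MU]{MU} R. D. Mauldin, M. Urba\'nski, {\it Dimensions and measures in infinite iterated function systems}, Proc. London Math. Soc. 73 (1996), 105--154.

\bibitem[P1]{P1} M. Peign\'e, {\it On some exotic Schottky groups}, Discrete Contin. Dyn. Syst. 31 (2011), 559--579; arXiv:1010.5869.

\bibitem[P2]{P2} M. Peign\'e, {\it Autour de l'exposant critique d'un groupe kleinien}, arXiv:1010.6022.

\bibitem[PTV]{PTV} M. Peign\'e, S. Tapie, P. Vidotto, {\it Orbital counting for some convergent groups}, Ann. Inst. Fourier 70 (2020), 1307--1340.

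\bibitem[V]{V} P. Vidotto, {\it Ergodic properties of some negatively curved manifolds with infinite measure}, arXiv:1707.06056.

\end{thebibliography}
\end{document}
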